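\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label = \normalfont(\roman*), ref = (\roman*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem*{assP}{Assumption (P)}
\newtheorem*{assR}{Assumption (R)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\MO}{\mathrm{M}}
\newcommand{\Av}[2]{\mathrm{A}_{#1,#2}}
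\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\SP}{\, |\,}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\DeclareMathOperator{\dist}{d}

\title[Sharp spectral multipliers under Poisson bounds]{Sharp spectral multiplier theorems for operators with Poisson bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a doubling metric measure space of dimension $n$. Let $L$ be a non-negative self-adjoint operator whose heat kernel has a Poisson bound with tail exponent $n+\eps$, where $\eps>0$. We prove that $F(L)$ is bounded on $\L^p$ (of weak type if $p=1$) whenever $F$ satisfies a H\"ormander condition of order
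$$ s > \frac{n}{\eps\wedge 1}\,\Bigl|\frac1p-\frac12\Bigr|, $$
and that this threshold is optimal for every $\eps$. Hence the multiplier theorem known for Gaussian bounds remains true exactly when $\eps\geq 1$. For $\eps<1$ it fails already for small, smooth perturbations of the jump kernel of a fractional Laplacian. Pointwise bounds can be replaced by $\L^p\to\L^2$ bounds. The results apply to stable-like operators, to fractional Schr\"odinger operators, including those with an attractive Hardy potential, and to the Dirichlet--to--Neumann operator on $\Cont^{1+\kappa}$ domains.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\dist,\mu)$ be a metric space with a Borel measure. Suppose that the volumes $V(x,r)=\mu(\B(x,r))$ are positive and finite, and that for some $n>0$
\begin{align}\label{Eq: doubling}
	V(x,cr)\lesssim c^n V(x,r) \qquad (x\in X,\ r>0,\ c\geq 1).
\end{align}
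Let $L$ be a non-negative self-adjoint operator on $\L^2(\Omega)$, where $\Omega\subseteq X$ is measurable. We say that $L$ has a \emph{Poisson bound of order} $\eps>0$ if, for some $m>0$ and all $t>0$, the operator $\e^{-tL}$ has a kernel with
\begin{align}\label{Eq: Poisson}
	|K_t(x,y)|\lesssim h_{t^{1/m}}(x,y),\qquad h_r(x,y):=\frac{1}{V(x,r+\dist(x,y))}\Bigl(1+\frac{\dist(x,y)}{r}\Bigr)^{-\eps}.
\end{align}
On $\R^n$ one has $h_r(x,y)\approx r^{-n}(1+|x-y|/r)^{-n-\eps}$. The classical Poisson kernel corresponds to $\eps=1$, and a stable process of index $\alpha$ to $\eps=\alpha$. The question of this paper is: \emph{how many derivatives of a function $F$ have to be controlled, in the scale-invariant sense of Mikhlin and H\"ormander, for $F(L)$ to be bounded on $\L^p$?}

For Gaussian bounds the answer is known. By a theorem of Duong, Ouhabaz and Sikora~\cite{DOS}, any order $s>n/2$ gives weak type $(1,1)$, and so $s>n|1/p-1/2|$ suffices on $\L^p$. Versions for operators without heat kernel are in~\cite{Blunck,KU,SYY,COSY1}.

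Non-local operators rarely have Gaussian bounds, and under~\eqref{Eq: Poisson} the results are partial. Duong and Robinson~\cite{DR} obtained a holomorphic functional calculus. Hebisch~\cite{Hebisch} proved a multiplier theorem for sufficiently regular kernels with integrated decay of any positive order, but the number of derivatives it requires grows exponentially in $n/\eps$. Kriegler~\cite{Kriegler} assumes Poisson bounds for complex times. Chen, Ouhabaz, Sikora and Yan~\cite{COSY2} reached orders of the same kind as in the Gaussian case under the condition
\begin{align}\label{Eq: old}
	\eps>\lfloor n/2\rfloor+1,
\end{align}
which is also the hypothesis for the bounds on Schr\"odinger groups in~\cite{CDFLY}. This condition excludes the Poisson kernel in every dimension, and all stable-like operators on $\R^n$ for $n\geq 2$. To our knowledge, it has remained open how much decay the Gaussian theorem really needs, and what replaces it for slower decay. We answer both questions. The H\"ormander norm $\|F\|_{\cH^{s,\infty}}$ is defined in~\eqref{Eq: Hormander} below.

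\begin{theorem*}[Multipliers -- Poisson bounds]
Suppose that~\eqref{Eq: Poisson} holds. Let $1\leq p<\infty$ and
\[ \|F\|_{\cH^{s,\infty}}<\infty \quad\text{for some}\quad s>s(p):=\frac{n}{\eps\wedge 1}\,\Bigl|\frac1p-\frac12\Bigr|. \]
Then $F(L)$ is bounded on $\L^p(\Omega)$ if $p>1$, and of weak type $(1,1)$ if $p=1$.
\end{theorem*}

For $\eps\geq1$ this is the Gaussian threshold, which is optimal for the Laplacian. For $\eps<1$ the larger threshold is optimal as well, even among Markov generators with two-sided bounds.

\begin{theorem*}[Optimality -- stable-like operators]
Let $0<\alpha<1$. There is a symmetric jump kernel $j(x,y)\approx|x-y|^{-n-\alpha}$ on $\R^n$ whose generator $-L$ has the following property. Whenever $1\leq p<2$ and $0<s<\frac n\alpha(\frac1p-\frac12)$, there is $F$ with $\|F\|_{\cH^{s,\infty}}<\infty$ such that $F(L)$ is unbounded on $\L^p(\R^n)$.
\end{theorem*}

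Our general result, Theorem~\ref{Thm: singular}, needs only an $\L^p\to\L^2$ version of~\eqref{Eq: Poisson} and can exploit restriction estimates. In particular, it covers the fractional Hardy operator with negative coupling constant. Merz~\cite{Merz} obtained a multiplier theorem for non-negative coupling from~\cite{Hebisch}, and the negative case was out of reach there because the heat kernel decays too slowly. (The application to Sobolev norms was later achieved without multipliers in~\cite{BD}.)

\begin{theorem*}[Multipliers -- Hardy operator]
Let $0<\alpha<2\wedge n$ and $L=(-\Delta)^{\alpha/2}-c_\sigma|x|^{-\alpha}$, with $0<\sigma\leq\frac{n-\alpha}{2}$ and $c_\sigma$ as in Example~\ref{Ex: Hardy}. If $\frac{n}{n-\sigma}<p<\frac n\sigma$ and $s>\frac{n}{\alpha\wedge1}|\frac1p-\frac12|$, then $\|F(L)\|_{p\to p}\lesssim\|F\|_{\cH^{s,\infty}}$.
\end{theorem*}

Let us describe the proof. As in~\cite{Dixmier,Hebisch}, we expand $F(L)$ in terms of the unitary group $\e^{\ii\tau T}$, where $T=\e^{-L}$. The customary way to bring this group from $\L^2$ to $\L^1$ is to prove off-diagonal decay of order greater than $n/2$, see~\cite{JN,DN,COSY2}. This takes $\lfloor n/2\rfloor+1$ iterated commutators, which explains~\eqref{Eq: old}.

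Bechtel and Ouhabaz~\cite{BO} faced a similar shortage for the Dirichlet--to--Neumann operator on a Lipschitz domain, where just one commutator is available. Their idea is to insert the bound for a single commutator with a Lipschitz function into Duhamel's formula, to use polynomial weights, and to extrapolate by means of local averages. In this way they extend the semigroup to all $\L^p$, $1<p<\infty$, when $n=1$. (For another recent use of decay of limited order, see~\cite{Haardt}.)

We apply their idea to $\e^{\ii\tau T}$, with a change that removes the restriction on the dimension. We take the Lipschitz cut-offs $g_i$ of a whole covering by balls of large radius $R$, and we estimate all commutators $[g_i,T]$ together in an $\ell^p$-sum. For $\eps<1$ they are of size $R^{-\eps}$ in the very norm that we wish to control. The Duhamel term can therefore be absorbed up to times $|\tau|$ of order $R^{\eps}$. The only loss is the factor $R^{n(1/p-1/2)}$ for passing from radius $1$ to radius $R$, and this produces $s(p)$. The argument is carried out in Section~\ref{Sec: commutator}. Section~\ref{Sec: singular} treats singular multipliers and applications, and Section~\ref{Sec: example} contains the counterexample.

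Several other ideas are borrowed. Absorbing commutators with wide cut-offs goes back to Sj\"ostrand's proof of a Wiener lemma~\cite{Sjostrand}. Shin and Sun~\cite{ShinSun} used this device to bound inverses and powers of matrices, and a counterpart of the exponent $\eps\wedge1$ appears in their work. Expressing a commutator through partial Fourier sums is in the spirit of Peller~\cite{Peller}. Section~\ref{Sec: singular} combines the Calder\'on--Zygmund theory of~\cite{DM,BK} with almost orthogonality, compare~\cite{Carbery,Seeger,COSY1}. The counterexample was suggested by the scale-by-scale transfer protocols for long-range quantum systems~\cite{Tran}.

The following questions are not answered here.

\begin{problem}
Does the estimate for Schr\"odinger groups in Corollary~\ref{Cor: Lp} hold at the critical order? Under~\eqref{Eq: old} it does, by~\cite{CDFLY}.
\end{problem}

\begin{problem}
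Let $\eps<1$. Can the order $s(p)$ be lowered if Assumption~(R) below holds with a finite $q$? Our counterexample has eigenvalues, so it does not satisfy that hypothesis.
\end{problem}

\begin{problem}
What is the critical order for $(-\Delta)^{\alpha/2}+U$ with $U\geq0$ and $\alpha<1$? We perturb the jump kernel, and a potential might be less harmful.
\end{problem}

\subsection*{Notation}

We write $\|F\|_{s,q}$ for the norm of the Besov space $\B^s_{q,\infty}(\R)$. This space contains the Sobolev space $\mathrm W^{s,q}(\R)$, and for $q=\infty$ it is the H\"older--Zygmund space. We always have $s>1/q$ and work with continuous representatives. Fix $0\leq\eta\in\Cont_0^\infty((\frac14,1))$ with $\sum_{l\in\Z}\eta(2^{-l}\lambda)=1$ for $\lambda>0$. For a function $F$ on $[0,\infty)$ that is continuous on $(0,\infty)$, put
\begin{align}\label{Eq: Hormander}
	\|F\|_{\cH^{s,q}}:=|F(0)|+\sup_{t>0}\|\eta\,F(t\,\cdot)\|_{s,q}.
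\end{align}
Functions on $\Omega$ are extended to $X$ by zero. Bounds on $\L^p$ are meant for functions in $\L^p\cap\L^2$. A bounded function is identified with its multiplication operator, and $[g,T]=gT-Tg$. If $B=\B(x,r)$, then $cB=\B(x,cr)$. The uncentered maximal operator is $\MO$, and $\MO_bf=(\MO|f|^b)^{1/b}$. Implicit constants depend only on the exponents and on the constants in the hypotheses.

\section{Preliminaries}

\subsection{Poisson kernels}

Let $H_r$ be the integral operator on $X$ with kernel $h_r$.

\begin{lemma}\label{Lem: kernel}
Let $r>0$ and $0\leq\delta<\eps$.
\begin{enumerate}
\item One has $h_r(x,y)\approx h_r(y,x)$. Moreover, $h_r(x,y)\approx h_r(x',y)$ if $\dist(x,x')\lesssim r$.
\item One has $H_r|f|\lesssim\MO f$.
\item If $w>0$ satisfies $w(x)\leq(1+\dist(x,y)/r)^\delta w(y)$ for all $x,y$, then $\|wH_rf\|_a\lesssim\|wf\|_a$ for $1\leq a\leq\infty$.
\end{enumerate}
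\end{lemma}

\begin{proof}
Part (i) is a consequence of~\eqref{Eq: doubling}. For $k\geq0$, the set of all $y$ with $2^k\leq1+\dist(x,y)/r<2^{k+1}$ lies in $\B(x,2^{k+1}r)$, and on this set
\begin{align}\label{Eq: annuli}
	h_r(x,y)\lesssim 2^{-k\eps}\,V(x,2^{k+1}r)^{-1}.
\end{align}
Summing over $k$ gives (ii), and also $\int h_r(x,y)(1+\dist(x,y)/r)^\delta\d\mu(y)\lesssim1$. By (i), the same bound holds for the integral in $x$. Schur's test yields (iii).
\end{proof}

\subsection{Local averages}

For each $r>0$ choose a maximal $r$-separated subset of $X$. It provides a countable partition $\cQ_r$ of $X$ into Borel sets $Q$, called \emph{cells}, with centers $x_Q$ such that $\B(x_Q,r/2)\subseteq Q\subseteq\B(x_Q,r)$. For each fixed $c$, the balls $\B(x_Q,cr)$ have bounded overlap.

\begin{definition}
For $1\leq b\leq2$ put
\[ \Av{b}{r}f:=\sum_{Q\in\cQ_r}\mu(Q)^{-1/b}\|\ind_Qf\|_b\,\ind_Q. \]
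\end{definition}

The function $\Av br f$ increases with $b$, and $\|\Av br f\|_b=\|f\|_b$.

\begin{lemma}\label{Lem: averages}
Let $B$ be a ball of radius $\rho\geq r$, and let $1\leq a\leq b\leq2$.
\begin{enumerate}
\item One has $\|\ind_Bf\|_b\leq\|\ind_{3B}\Av br f\|_b$ and $\|\ind_B\Av br f\|_b\leq\|\ind_{3B}f\|_b$.
\item If $v$ is constant on each cell of $\cQ_r$, then
\[ \|\ind_Bv\|_b\lesssim\Bigl(\frac{(\rho/r)^n}{\mu(B)}\Bigr)^{1/a-1/b}\|\ind_{3B}v\|_a. \]
\end{enumerate}
\end{lemma}

\begin{proof}
A cell $Q$ that meets $B$ lies in $3B$, which proves (i). By~\eqref{Eq: doubling}, such a cell satisfies $\mu(Q)\gtrsim(r/\rho)^n\mu(B)$. Now (ii) follows from $\|\ind_Qv\|_b=\mu(Q)^{1/b-1/a}\|\ind_Qv\|_a$ and $\ell^a\subseteq\ell^b$.
\end{proof}

\section{Multiplier bounds follow from a single commutator}
\label{Sec: commutator}

In this section and the next one, $L$ is non-negative and self-adjoint on $\L^2(\Omega)$, and we fix $m,\eps>0$ and $1\leq p<2\leq q\leq\infty$. We work with two hypotheses.

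\begin{assP}
For all $t>0$, $x,y\in X$ and $f\in\L^2(\Omega)$ one has, with $r=t^{1/m}$,
\[ \|\ind_{\B(x,r)}\e^{-tL}\ind_{\B(y,r)}f\|_2\lesssim V(x,r)^{1/2}\,h_r(x,y)\,V(y,r)^{1/p'}\|\ind_{\B(y,r)}f\|_p. \]
\end{assP}

\begin{assR}
For all $t>0$, all balls $B$ of radius $\rho\geq r=t^{1/m}$, all bounded Borel functions $F$ supported in $[0,1]$, and all $f\in\L^2(\Omega)$,
\[ \|F(tL)\ind_Bf\|_2\lesssim\Bigl(\frac{(\rho/r)^n}{\mu(B)}\Bigr)^{1/p-1/2}\|F\|_q\,\|\ind_Bf\|_p. \]
For $q=\infty$ we read $\|F\|_\infty=\sup|F|$.
\end{assR}

Assumption (R) is the restriction type condition of~\cite{COSY1}. For $p=1$ it is the Plancherel condition of~\cite{DOS}.

\begin{remark}\label{Rem: assumptions}
The following facts will be used repeatedly.
\begin{enumerate}
\item The bound~\eqref{Eq: Poisson} implies (P) with $p=1$. Assumption (P) persists if $\eps$ is decreased and, by H\"older's inequality, if $p$ is increased.
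\item Splitting $f$ along the cells and using Lemma~\ref{Lem: kernel}~(i), we obtain from (P) the pointwise inequality
\begin{align}\label{Eq: pointwise}
	\Av2r(\e^{-tL}f)\lesssim H_r\Av pr f\qquad(r=t^{1/m}).
\end{align}
\item Assumption (P) implies (R) with $q=\infty$. Indeed, $\|F(tL)f\|_2\leq\e\|F\|_\infty\|\e^{-tL}f\|_2\lesssim\|F\|_\infty\|\Av prf\|_2$ by~\eqref{Eq: pointwise}. If $f$ is supported in $B$, then $\Av prf$ is supported in $3B$, and Lemma~\ref{Lem: averages}~(ii) applies.
\end{enumerate}
\end{remark}

\begin{example}[Stable-like operators]\label{Ex: stable}
Let $0<\alpha<2$, and let $j(x,y)\approx|x-y|^{-n-\alpha}$ be symmetric and measurable. By Chen and Kumagai~\cite{CK1,CK2}, the heat kernel of the form $\frac12\iint|u(x)-u(y)|^2j(x,y)\d x\d y$ on $\mathrm H^{\alpha/2}(\R^n)$ is comparable to $t^{-n/\alpha}(1+t^{-1/\alpha}|x-y|)^{-n-\alpha}$ for all $t>0$. Hence~\eqref{Eq: Poisson} holds with $m=\eps=\alpha$. By domination, it still holds after adding a potential $0\leq U\in\L^1_{\mathrm{loc}}$ and imposing Dirichlet conditions outside an open set $\Omega$.
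\end{example}

\begin{example}[Dirichlet--to--Neumann operators]\label{Ex: DtN}
Let $X$ be the boundary of a bounded $\Cont^{1+\kappa}$ domain in $\R^{n+1}$. Let $L$ be the Dirichlet--to--Neumann operator of a scalar elliptic equation with real, symmetric and H\"older continuous coefficients. Then $|K_t(x,y)|\lesssim(t\wedge1)^{-n}(1+|x-y|/t)^{-n-1}$ by~\cite[Thm.~1.1]{EO}. This gives~\eqref{Eq: Poisson} with $m=\eps=1$.
\end{example}

\begin{example}[Hardy operators]\label{Ex: Hardy}
Let $0<\alpha<2\wedge n$ and $0<\sigma\leq\frac{n-\alpha}2$. Let $L$ be the Friedrichs extension of $(-\Delta)^{\alpha/2}-c_\sigma|x|^{-\alpha}$, where
\[ c_\sigma=2^\alpha\,\frac{\Gamma(\frac{\sigma+\alpha}2)\Gamma(\frac{n-\sigma}2)}{\Gamma(\frac\sigma2)\Gamma(\frac{n-\sigma-\alpha}2)}. \]
These are all positive constants up to and including the sharp Hardy constant. By~\cite{BGJP}, with $r=t^{1/\alpha}$,
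\[ K_t(x,y)\approx\Bigl(1+\frac r{|x|}\Bigr)^\sigma\Bigl(1+\frac r{|y|}\Bigr)^\sigma r^{-n}\Bigl(1+\frac{|x-y|}r\Bigr)^{-n-\alpha}. \]
If $b<n/\sigma$, the $\L^b$-averages of $(1+r/|x|)^\sigma$ over balls of radius $r$ are uniformly bounded. Since $n/\sigma>2$, Assumption (P) holds with $m=\eps=\alpha$ for every $p\in(\frac n{n-\sigma},2)$.
\end{example}

The aim of this section is a weighted estimate for multipliers with compact support. We will need it for $a=p$ and for $a=1$.

\begin{theorem}\label{Thm: compact}
Suppose that \textup{(P)} and \textup{(R)} hold. Let $1\leq a\leq p$ and $s>s(a)\vee\frac1q$. There is $\delta_0>0$ such that the following holds for $0\leq\delta\leq\delta_0$. Let $t>0$ and $r=t^{1/m}$, let $E\subseteq X$ be non-empty, and put $\omega=(1+\dist(\cdot,E)/r)^\delta$. Then, for all $F$ supported in $[-1,1]$ and all $f\in\L^2(\Omega)$,
\begin{align}\label{Eq: compact}
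	\|\omega F(tL)f\|_a\lesssim\|\omega\Av2r F(tL)f\|_a\lesssim\|F\|_{s,q}\,\|\omega\Av prf\|_a.
\end{align}
In particular, if $s>s(p)\vee\frac1q$, then $\sup_{t>0}\|F(tL)\|_{p\to p}\lesssim\|F\|_{s,q}$.
\end{theorem}

The weight $\omega$ is comparable to a constant on each cell. So the first inequality in~\eqref{Eq: compact} is H\"older's inequality, and $\|\omega\Av prf\|_p\approx\|\omega f\|_p$.

For the second inequality we make two reductions. Put $\nu=\frac1a-\frac12$. After decreasing $\eps$, we can choose $\delta_0$ such that
\begin{align}\label{Eq: parameters}
	0<\delta_0<\eps<1\qquad\text{and}\qquad s>\frac{n\nu+\delta_0}{\eps}.
\end{align}
Replacing $\dist$ by $\dist/r$ and $L$ by $tL$ changes none of the constants in the hypotheses, so we may assume $t=r=1$. For the rest of the section we keep these reductions and write $T=\e^{-L}$.

Let $R\geq1$ be a parameter. No implicit constant will depend on it. Let $x_i$ be the centers of $\cQ_R$, and put
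\[ B_i=\B(x_i,R),\qquad g_i=\Bigl(2-\frac{\dist(\cdot,x_i)}R\Bigr)_+\wedge1,\qquad w=\Bigl(1+\frac{\dist(\cdot,E)}R\Bigr)^\delta. \]
Thus $\ind_{B_i}\leq g_i\leq\ind_{2B_i}$, and $g_i$ is $R^{-1}$-Lipschitz. For a sequence $(u_i)$ in $\L^2(X)$ and for a single function $u$, define
\[ \|(u_i)\|_\cX=\Bigl(\sum_i\bigl[w(x_i)\,\mu(B_i)^\nu\,\|u_i\|_2\bigr]^a\Bigr)^{1/a},\qquad\tn u=\|(g_iu)\|_\cX. \]
Note that $u_i$ need not be supported near $B_i$. Consequently, any contraction of $\L^2$, applied to each entry, is a contraction for $\|\cdot\|_\cX$.

\begin{lemma}\label{Lem: norms}
Let $u\in\L^2(X)$, and fix $c\geq1$.
\begin{enumerate}
\item $\tn u\approx\|(\ind_{cB_i}u)\|_\cX$.
\item $\|wu\|_a\lesssim\tn u$ and $\tn{\Av p1u}\leq\tn{\Av21u}\lesssim\tn u$.
\item $\tn{\Av p1u}\lesssim R^{n\nu}\|w\Av p1u\|_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ball $cB_i$ is covered by the balls $B_j$ that meet it. Each index occurs in a bounded number of such pairs $(i,j)$, and for these pairs $w(x_i)\approx w(x_j)$ and $\mu(B_i)\approx\mu(B_j)$. This proves (i). The first estimate in (ii) is H\"older's inequality on each $B_i$, and the last one follows from (i) and Lemma~\ref{Lem: averages}~(i). For $v=\Av p1u$, Lemma~\ref{Lem: averages}~(ii) gives $\mu(B_i)^\nu\|\ind_{B_i}v\|_2\lesssim R^{n\nu}\|\ind_{3B_i}v\|_a$. Bounded overlap yields (iii).
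\end{proof}

\begin{lemma}[Commutator estimate]\label{Lem: commutator}
For all $u\in\L^2(\Omega)$,
\[ \|([g_i,T]u)\|_\cX\lesssim R^{-\eps}\,\tn{\Av p1u}\lesssim R^{-\eps}\,\tn u. \]
\end{lemma}

\begin{proof}
The second inequality is contained in Lemma~\ref{Lem: norms}. For the first one, put $v=\Av p1u$ and split $u=u_i'+u_i''$ with $u_i'=\ind_{8B_i}u$.

\textbf{Step 1}: The local part.

Let $Q,Q'\in\cQ_1$ and $c=g_i(x_Q)$. Then
\[ \ind_Q[g_i,T]\ind_{Q'}=(g_i-c)\ind_QT\ind_{Q'}-\ind_QT\ind_{Q'}(g_i-c), \]
and $|g_i-c|\leq1\wedge\frac{1+\dist(x_Q,x_{Q'})}R$ on $Q\cup Q'$. Apply (P) to both terms and sum over $Q'$. For every $f\in\L^2(\Omega)$ this gives
\[ \Av21([g_i,T]f)(x)\lesssim\int_X\Bigl(1\wedge\frac{1+\dist(x,y)}R\Bigr)h_1(x,y)\,\Av p1f(y)\d\mu(y). \]
By~\eqref{Eq: annuli}, the integral of this kernel in either variable is at most a multiple of $\sum_{k\geq0}(1\wedge2^k/R)\,2^{-k\eps}$. Since $\eps<1$, this sum is $O(R^{-\eps})$. Schur's test now shows that
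\[ \|[g_i,T]u_i'\|_2\lesssim R^{-\eps}\|\Av p1u_i'\|_2\leq R^{-\eps}\|\ind_{10B_i}v\|_2. \]
Hence $\|([g_i,T]u_i')\|_\cX\lesssim R^{-\eps}\tn v$ by Lemma~\ref{Lem: norms}~(i).

\textbf{Step 2}: The distant part.

Here $[g_i,T]u_i''=g_iTu_i''$. The cells of $\cQ_1$ that meet $2B_i$ lie in $4B_i$, and $\Av p1u_i''\leq\ind_{X\setminus6B_i}v$. If $x\in4B_i$ and $y\notin6B_i$, then $\dist(x,y)\geq2R$, so that
\[ h_1(x,y)\approx R^{-\eps}h_R(x,y)\approx R^{-\eps}h_R(z,y)\qquad(z\in B_i). \]
Therefore~\eqref{Eq: pointwise} gives $\|g_iTu_i''\|_2\lesssim R^{-\eps}\mu(B_i)^{1/2}\inf_{B_i}H_Rv$, and thus
\[ w(x_i)\,\mu(B_i)^\nu\,\|g_iTu_i''\|_2\lesssim R^{-\eps}\|\ind_{B_i}wH_Rv\|_a. \]
Take the $\ell^a$-norm in $i$. By bounded overlap, Lemma~\ref{Lem: kernel}~(iii) and Lemma~\ref{Lem: norms}~(ii), the result is controlled by $R^{-\eps}\|wv\|_a\lesssim R^{-\eps}\tn v$.
\end{proof}

For a $2\pi$-periodic function $G$, the norm $\|G\|_q$ is taken over one period.

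\begin{proposition}\label{Prop: polynomial}
There is a constant $C_0\geq1$ with the following property. If $N\geq1$ is an integer and $R^\eps\geq C_0N\log(2+N)$, then every trigonometric polynomial $G(\xi)=\sum_{|k|\leq N}c_k\e^{\ii k\xi}$ satisfies
\[ \tn{G(T)Tf}\lesssim R^{n\nu}\,\|G\|_q\,\|w\Av p1f\|_a\qquad(f\in\L^2(\Omega)). \]
\end{proposition}

\begin{proof}
Put $v=\Av p1f$ and $\Lambda=R^{n\nu}\|wv\|_a$, and assume that $\Lambda<\infty$. Our starting point is the identity
\begin{align}\label{Eq: splitting}
	g_iG(T)Tf=G(T)Tg_if+G(T)[g_i,T]f+[g_i,G(T)]Tf.
\end{align}

\textbf{Step 1}: The first two terms.

For $j\geq1$ define $F_j$ by $F_j(\lambda/j)=\ind_{[j-1,j)}(\lambda)\,G(\e^{-\lambda})\e^{-\lambda}$. Then $F_j$ is supported in $[0,1]$, and $G(T)T=\sum_jF_j(L/j)$. The substitution $\xi=\e^{-\lambda}$ and $q\geq2$ give $\|F_j\|_q\leq\e^{-(j-1)/2}\|G\|_q$. Apply (R) with $t=1/j$ and the ball $2B_i$. The resulting powers of $j$ are summable against $\e^{-j/2}$. Together with Lemma~\ref{Lem: averages} we find
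\begin{align*}
	\|G(T)Tg_if\|_2&\lesssim\|G\|_q\Bigl(\frac{R^n}{\mu(B_i)}\Bigr)^{1/p-1/2}\|\ind_{2B_i}f\|_p
	\lesssim\|G\|_q\Bigl(\frac{R^n}{\mu(B_i)}\Bigr)^{\nu}\|\ind_{18B_i}v\|_a.
\end{align*}
Hence $\|(G(T)Tg_if)\|_\cX\lesssim\|G\|_q\Lambda$.

Next, $\|G\|_\infty\leq\sum_k|c_k|\lesssim N\|G\|_q\leq R^\eps\|G\|_q$. Lemma~\ref{Lem: commutator} and Lemma~\ref{Lem: norms}~(iii) therefore give
\[ \|(G(T)[g_i,T]f)\|_\cX\lesssim\|G\|_\infty R^{-\eps}\tn v\lesssim\|G\|_q\Lambda. \]

\textbf{Step 2}: A finiteness statement.

Step 1 with $G=1$ shows that $\tn{Tf}<\infty$. From $g_iTu=Tg_iu+[g_i,T]u$ and Lemma~\ref{Lem: commutator} we get $\tn{Tu}\leq C\tn u$. The exponential series then yields
\begin{align}\label{Eq: crude}
	\tn{\e^{\ii\tau T}u}\leq\e^{C|\tau|}\tn u\qquad(\tau\in\R).
\end{align}
Let $M$ be the supremum of $\tn{G(T)Tf}$ over all trigonometric polynomials $G$ of degree at most $N$ with $\|G\|_q\leq1$. Their coefficients are bounded, so $M<\infty$ by~\eqref{Eq: crude}.

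\textbf{Step 3}: Duhamel's formula and absorption.

Differentiating $\tau\mapsto\e^{\ii\tau T}g_i\e^{\ii(k-\tau)T}$, we obtain
\[ [g_i,\e^{\ii kT}]=\ii\int_0^k\e^{\ii\tau T}[g_i,T]\e^{\ii(k-\tau)T}\d\tau. \]
Multiply by $c_k$ and sum over $k$. This gives
\begin{align}\label{Eq: Duhamel}
	[g_i,G(T)]=\ii\int_{-N}^N\e^{\ii\tau T}[g_i,T]\,G_\tau(T)\d\tau,
\end{align}
where
\[ G_\tau(\xi)=\sum_{k>\tau}c_k\e^{\ii(k-\tau)\xi}\quad(\tau>0),\qquad G_\tau(\xi)=-\sum_{k<\tau}c_k\e^{\ii(k-\tau)\xi}\quad(\tau<0). \]
Write $\tau=j+\vartheta$, where $j$ is $\tau$ rounded towards zero. Then $G_\tau(\xi)=\e^{-\ii\vartheta\xi}P_\tau(\xi)$ with $|\vartheta|<1$ and a trigonometric polynomial $P_\tau$ of degree at most $N$. Up to a unimodular factor, $P_\tau$ is the part of $G$ with frequencies in an interval of length at most $N$. The $\L^1$-bound for the Dirichlet kernel gives $\|P_\tau\|_q\lesssim\log(2+N)\|G\|_q$. By~\eqref{Eq: crude} and the definition of $M$,
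\[ \tn{G_\tau(T)Tf}\lesssim\log(2+N)\,\|G\|_q\,M. \]
The factor $\e^{\ii\tau T}$ in~\eqref{Eq: Duhamel} is unitary and does not change $\|\cdot\|_\cX$. Minkowski's inequality and Lemma~\ref{Lem: commutator} now lead to
\[ \|([g_i,G(T)]Tf)\|_\cX\lesssim R^{-\eps}\int_{-N}^N\tn{G_\tau(T)Tf}\d\tau\lesssim R^{-\eps}N\log(2+N)\,\|G\|_q\,M. \]
Insert this and Step 1 into~\eqref{Eq: splitting}, and take the supremum over $G$. We arrive at
\[ M\leq C_1\Lambda+C_1R^{-\eps}N\log(2+N)\,M, \]
where $C_1\geq1$ does not depend on $R$, $N$ or $C_0$. With $C_0=2C_1$ we conclude that $M\leq2C_1\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: compact}]
Let $G$ be a trigonometric polynomial of degree at most $N$, and define $R$ by $R^\eps=C_0N\log(2+N)$. Since $w\leq\omega\leq R^\delta w$, Lemma~\ref{Lem: norms}~(ii) and Proposition~\ref{Prop: polynomial} give
\begin{align}\label{Eq: one piece}
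	\|\omega\Av21G(T)Tf\|_a\lesssim\bigl(N\log(2+N)\bigr)^{(n\nu+\delta)/\eps}\|G\|_q\,\|\omega\Av p1f\|_a.
\end{align}
Now let $F$ be supported in $[-1,1]$. The function $\xi\mapsto\xi^{-1}F(-\log\xi)$ is supported in $[1/\e,\e]\subseteq(0,\pi)$. Let $G$ be its $2\pi$-periodization, so that $F(L)=G(T)T$. Besov spaces are locally invariant under smooth changes of variable and under multiplication by smooth functions. Hence the Littlewood--Paley decomposition $G=\sum_{\ell\geq1}G^{(\ell)}$, where $G^{(\ell)}$ has degree at most $2^\ell$, satisfies $\|G^{(\ell)}\|_q\lesssim2^{-\ell s}\|F\|_{s,q}$. The series converges uniformly because $s>1/q$. Apply~\eqref{Eq: one piece} to each $G^{(\ell)}$. The sum over $\ell$ is finite by~\eqref{Eq: parameters}, and~\eqref{Eq: compact} follows.
\end{proof}

\section{Singular multipliers}
\label{Sec: singular}

We now add up the dyadic pieces of a multiplier. Fix $\tilde\eta\in\Cont_0^\infty((0,1))$ with $\tilde\eta=1$ on the support of $\eta$, and put $r_l=2^{-l/m}$ for $l\in\Z$.

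\begin{lemma}[Almost orthogonality]\label{Lem: orthogonality}
Suppose that \textup{(P)} holds, and let $\delta>0$ be small enough. For $l$ in a finite subset of $\Z$, let $v_l\in\L^2(\Omega)$ and $\omega_l=(1+\dist(\cdot,E_l)/r_l)^\delta$ with $E_l\neq\emptyset$. If $\omega_l\geq W\geq1$ on a measurable set $D$ for all $l$, then
\[ \Bigl\|\ind_D\sum_l\tilde\eta(2^{-l}L)v_l\Bigr\|_p\lesssim W^{-(2/p-1)}\Bigl(\sum_l\|\omega_l\Av2{r_l}v_l\|_p^p\Bigr)^{1/p}. \]
\end{lemma}

\begin{proof}
Write $v=(v_l)$ and $\Phi v=\ind_D\sum_l\tilde\eta(2^{-l}L)v_l$. For $1\leq b\leq2$ put
\[ \|v\|_{(b)}=\Bigl(\sum_l\sum_{Q\in\cQ_{r_l}}\bigl[\omega_l(x_Q)^{2/b-1}\mu(Q)^{1/b-1/2}\|\ind_Qv_l\|_2\bigr]^b\Bigr)^{1/b}. \]
The supports of the functions $\tilde\eta(2^{-l}\cdot)$ have bounded overlap, so $\|\Phi v\|_2\lesssim\|v\|_{(2)}$ by the spectral theorem. Theorem~\ref{Thm: compact} with $a=1$, $q=\infty$ and $F=\tilde\eta$ gives
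\[ \|\Phi v\|_1\leq W^{-1}\sum_l\|\omega_l\tilde\eta(2^{-l}L)v_l\|_1\lesssim W^{-1}\sum_l\|\omega_l\Av2{r_l}v_l\|_1\approx W^{-1}\|v\|_{(1)}. \]
The norms $\|\cdot\|_{(b)}$ are weighted $\ell^b$-sums of Hilbert space norms, and the logarithms of the weights are affine in $1/b$. Complex interpolation~\cite[Ch.~5]{BL} yields $\|\Phi v\|_p\lesssim W^{-(2/p-1)}\|v\|_{(p)}$. Finally, $\omega_l^{2/p-1}\leq\omega_l$.
\end{proof}

\begin{theorem}\label{Thm: singular}
Suppose that \textup{(P)} and \textup{(R)} hold, and let $s>s(p)\vee\frac1q$. Then $F(L)$ is of weak type $(p,p)$ and bounded on $\L^b(\Omega)$ for $p<b<p'$, with norms at most a multiple of $\|F\|_{\cH^{s,q}}$.
\end{theorem}

\begin{proof}
Normalize $\|F\|_{\cH^{s,q}}=1$. Since $s>1/q$, we have $\|F(L)\|_{2\to2}\lesssim1$. By interpolation and duality, it is enough to show for $f\in\L^p(\Omega)\cap\L^2(\Omega)$ and $\gamma>0$ that
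\begin{align}\label{Eq: weak}
	\mu(\{|F(L)f|>\gamma\})\lesssim\gamma^{-p}\|f\|_p^p.
\end{align}

\textbf{Step 1}: Calder\'on--Zygmund decomposition.

The open set $O=\{\MO_pf>\gamma\}$ satisfies $\mu(O)\lesssim\gamma^{-p}\|f\|_p^p$. If $O=X$, we are done. Otherwise, the Whitney lemma~\cite[Ch.~III]{CW} covers $O$ by balls $B_i\subseteq O$ with bounded overlap such that a fixed dilate of each $B_i$ meets $X\setminus O$. Partition $O$ into Borel sets $O_i\subseteq B_i$, and put $b_i=\ind_{O_i}f$ and $u=\ind_{X\setminus O}f$. Then
\[ \|b_i\|_p\lesssim\gamma\,\mu(B_i)^{1/p}\qquad\text{and}\qquad\|u\|_2^2\lesssim\gamma^{2-p}\|f\|_p^p. \]
Let $j(i)$ be the least integer such that $r_{j(i)}$ does not exceed the radius of $B_i$, and put $t_i=2^{-j(i)}$. The set $D=X\setminus\bigcup_i2B_i$ satisfies $\mu(X\setminus D)\lesssim\mu(O)$. We claim that
\begin{align}
	\Bigl\|\sum_i\e^{-t_iL}b_i\Bigr\|_2&\lesssim\gamma\,\mu\Bigl(\bigcup_iB_i\Bigr)^{1/2},\label{Eq: good}\\
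	\Bigl\|\ind_D\sum_iF(L)(1-\e^{-t_iL})b_i\Bigr\|_p&\lesssim\|f\|_p,\label{Eq: bad}
\end{align}
uniformly over finite sets of indices $i$. Given this, the full series converge in $\L^2$, and they obey the same bounds by Fatou's lemma. As $f=u+\sum_i\e^{-t_iL}b_i+\sum_i(1-\e^{-t_iL})b_i$, Chebyshev's inequality then gives~\eqref{Eq: weak}.

\textbf{Step 2}: Proof of~\eqref{Eq: good}.

Let $\|v\|_2=1$, fix $i$, and write $r=r_{j(i)}$. The Cauchy--Schwarz inequality on each cell and~\eqref{Eq: pointwise} give
\[ |(\e^{-t_iL}b_i\SP v)|\lesssim\int(H_r\Av prb_i)\,\Av2rv\d\mu\approx\int\Av prb_i\,(H_r\Av2rv)\d\mu. \]
The function $\Av prb_i$ is supported in $3B_i$, and its integral is at most $\mu(3B_i)^{1/p'}\|b_i\|_p\lesssim\gamma\mu(B_i)$. For $y\in3B_i$ and $z\in B_i$, the Cauchy--Schwarz inequality and Lemma~\ref{Lem: kernel} yield
\[ H_r\Av2rv(y)\lesssim\bigl(H_r(\Av2rv)^2(y)\bigr)^{1/2}\approx\bigl(H_r|v|^2(z)\bigr)^{1/2}\lesssim\MO_2v(z). \]
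Hence $\sum_i|(\e^{-t_iL}b_i\SP v)|\lesssim\gamma\int_{\bigcup B_i}\MO_2v\d\mu$. Since $\MO_2$ is of weak type $(2,2)$, Kolmogorov's inequality bounds the last integral by a multiple of $\mu(\bigcup B_i)^{1/2}$.

\textbf{Step 3}: Proof of~\eqref{Eq: bad}.

Put $f_j=\sum_{j(i)=j}b_i$. These functions have disjoint supports, so $\sum_j\|f_j\|_p^p\leq\|f\|_p^p$. Define
\[ F_{j,k}(\lambda)=\eta(\lambda)\,F(2^{j+k}\lambda)\,(1-\e^{-2^k\lambda})\qquad(k\in\Z). \]
Then $\|F_{j,k}\|_{s,q}\lesssim1\wedge2^k$, and in $\L^2$
\[ \sum_iF(L)(1-\e^{-t_iL})b_i=\sum_{k\in\Z}\sum_jF_{j,k}(2^{-j-k}L)f_j. \]
Fix $k$. For each $j$ that occurs, put $l=j+k$ and
\[ v_l=F_{j,k}(2^{-l}L)f_j=\tilde\eta(2^{-l}L)v_l,\qquad E_l=\bigcup_{j(i)=j}B_i. \]
Choose $\delta>0$ so small that Lemma~\ref{Lem: orthogonality} and Theorem~\ref{Thm: compact} with $a=p$ both apply. Since $f_j$ vanishes outside $E_l$, the theorem gives
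\[ \|\omega_l\Av2{r_l}v_l\|_p\lesssim(1\wedge2^k)\,\|f_j\|_p. \]
Moreover, $\dist(D,E_l)\geq r_j=2^{k/m}r_l$, so the lemma can be used with $W=(1+2^{k/m})^\delta$. We obtain
\[ \Bigl\|\ind_D\sum_jF_{j,k}(2^{-j-k}L)f_j\Bigr\|_p\lesssim(1\wedge2^k)\,(1+2^{k/m})^{-\delta(2/p-1)}\|f\|_p. \]
This is summable over $k\in\Z$ because $p<2$.
\end{proof}

\begin{corollary}[$\L^b$-multipliers and Schr\"odinger groups]\label{Cor: Lp}
Suppose that \textup{(P)} holds. If $p<b<p'$ and $s>s(b)$, then
\[ \|F(L)\|_{b\to b}\lesssim\|F\|_{\cH^{s,\infty}}\qquad\text{and}\qquad\|\e^{\ii tL}(1+L)^{-s}\|_{b\to b}\lesssim(1+|t|)^s\quad(t\in\R). \]
\end{corollary}

\begin{proof}
By duality we may assume $b\leq2$. Choose $\tilde p\in(p,b)$ with $s>s(\tilde p)$. By Remark~\ref{Rem: assumptions}, both (P) and (R) hold for $\tilde p$ and $q=\infty$, so Theorem~\ref{Thm: singular} gives the first bound. The second one is the case $F(\lambda)=\e^{\ii t\lambda}(1+\lambda)^{-s}$, for which $\|\eta F(c\,\cdot)\|_{s,\infty}\lesssim(1+c|t|)^s(1+c)^{-s}\leq(1+|t|)^s$.
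\end{proof}

The first theorem of the introduction is the case $p=1$, $q=\infty$ of Theorem~\ref{Thm: singular} and Corollary~\ref{Cor: Lp}. The third one is Corollary~\ref{Cor: Lp} for Example~\ref{Ex: Hardy}.

\begin{corollary}[Bochner--Riesz means]\label{Cor: BR}
Suppose that \textup{(P)} and \textup{(R)} hold. If $\beta>(s(p)-\frac1q)\vee0$, then the operators $(1-tL)_+^\beta$, $t>0$, are uniformly bounded on $\L^p(\Omega)$.
\end{corollary}

\begin{proof}
Multiply $(1-\lambda)_+^\beta$ by a smooth function that equals $1$ on $[0,\infty)$ and $0$ on $(-\infty,-1]$. The product belongs to $\B^{\beta+1/q}_{q,\infty}(\R)$, and Theorem~\ref{Thm: compact} applies.
\end{proof}

\begin{corollary}[Operators of order at least one]
Let $L$ be as in Example~\ref{Ex: stable} with $\alpha\geq1$, or as in Example~\ref{Ex: DtN}. If $\|F\|_{\cH^{s,\infty}}<\infty$ for some $s>n/2$, then $F(L)$ is of weak type $(1,1)$. The Bochner--Riesz means of any order $\beta>n/2$ are uniformly bounded on $\L^1$.
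\end{corollary}

\begin{proof}
In both cases~\eqref{Eq: Poisson} holds with $\eps\geq1$, so $s(1)=n/2$.
\end{proof}

For the Dirichlet--to--Neumann operator with $\Cont^\infty$ boundary and coefficients, multiplier theorems of this order follow from the pseudodifferential results of Seeger and Sogge~\cite{SS}.

\section{Operators of order less than one}
\label{Sec: example}

For $\eps\geq1$ the optimality of $s(p)$ is classical. The Laplacian on $\R^n$ satisfies~\eqref{Eq: Poisson} for every $\eps$. For large $t$, the multiplier $F(\lambda)=\eta(\lambda)\e^{\ii t\lambda}$ has $\|F\|_{s,\infty}\lesssim t^s$, while stationary phase gives $\|F(-\Delta)\|_{p\to p}\gtrsim t^{n|1/p-1/2|}$.

For $\eps<1$ we construct an operator that carries a wave packet from scale $1$ to scale $2^N$, through all intermediate scales, in a time of roughly $2^{\eps N}$. Let $j_0(x,y)=c_{n,\alpha}|x-y|^{-n-\alpha}$ be the jump kernel of $L_0=(-\Delta)^{\alpha/2}$.

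\begin{theorem}\label{Thm: example}
Let $n\geq1$ be an integer, and let $\alpha,\theta\in(0,1)$. There is a smooth, real and symmetric kernel $S$ on $\R^n\times\R^n$ with $|S|\leq\theta j_0$ such that the operator $L$ of Example~\ref{Ex: stable} with jump kernel $j=j_0-S$ has the following properties. Let $1\leq p<2$ and $0<s<\frac n\alpha(\frac1p-\frac12)$.
\begin{enumerate}
\item There is $F\in\B^s_{\infty,\infty}(\R)$, supported in $[\frac12,2]$, such that $F(L)$ is unbounded on $\L^p$.
\item There is a Schwartz function $\varphi$ with $\sup_{t\in\R}(1+|t|)^{-s}\|\e^{\ii tL}\varphi\|_p=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
We write $u\otimes v$ for the operator with kernel $u(x)v(y)$.

\textbf{Step 1}: Wave packets.

Fix a real Schwartz function $\psi$ with $\|\psi\|_2=1$ whose Fourier transform is supported in $\{\frac12<|\xi|<1\}$. For $k\geq1$ put
\[ \varphi_k(x)=\sqrt2\,2^{-kn/2}\psi(2^{-k}x)\cos x_1,\qquad\zeta_k=(L_0-1)\varphi_k. \]
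These are real Schwartz functions. Their Fourier transforms are supported in the two annuli $\{2^{-k-1}<|\xi\mp e_1|<2^{-k}\}$. All these annuli are pairwise disjoint and avoid the origin. Hence the $\varphi_k$ are orthonormal, $(\zeta_k\SP\varphi_l)=0$ for $k\neq l$, and $\int\varphi_k=\int\zeta_k=0$. The functions $\xi\mapsto2^k(|\pm e_1+2^{-k}\xi|^\alpha-1)$ and all their derivatives are bounded on the unit ball, uniformly in $k$. Therefore
\begin{align}\label{Eq: packets}
	|\varphi_k(x)|+2^k|\zeta_k(x)|\lesssim2^{-kn/2}(1+2^{-k}|x|)^{-n-1}.
\end{align}

\textbf{Step 2}: The perturbation.

Let $k_0\geq3$ be an integer, and put $\kappa=2^{-(1-\alpha)k_0}$ and $a_k=\kappa2^{-\alpha k}$. Since $\alpha<1$, we have $2^{-k}\leq a_k$ for $k\geq k_0$. Define
\begin{align*}
	J&=\sum_{k\geq k_0}a_k\,(\varphi_{k+1}-\varphi_k)\otimes(\varphi_{k+1}-\varphi_k),\\
	S&=J-\sum_{k\geq k_0}\bigl[\zeta_k\otimes\varphi_k+\varphi_k\otimes\zeta_k-(\zeta_k\SP\varphi_k)\,\varphi_k\otimes\varphi_k\bigr].
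\end{align*}
The kernel of $S$ is real and symmetric. By~\eqref{Eq: packets}, with constants independent of $k_0$,
\[ |S(x,y)|\lesssim\sum_{k\geq k_0}a_k2^{-kn}(1+2^{-k}|x-y|)^{-n-1}\lesssim\kappa\,(1+|x-y|)^{-n-\alpha}. \]
The kernel is smooth, being bounded with compactly supported Fourier transform. Fix $k_0$ so large that $|S|\leq\theta j_0$. From now on, constants may depend on $k_0$.

Termwise integration gives $\int S(x,y)\d y=0$, and consequently
\[ (Su\SP u)=-\frac12\iint|u(x)-u(y)|^2S(x,y)\d x\d y. \]
So $L=L_0+S$ is the operator with jump kernel $j_0-S$. In particular, it satisfies~\eqref{Eq: Poisson} with $m=\eps=\alpha$.

By the orthogonality relations of Step 1, $S\varphi_k=J\varphi_k-\zeta_k$ for $k\geq k_0$. This means that $L\varphi_k=(1+J)\varphi_k$. Hence the closed span $\cK$ of $\{\varphi_k:k\geq k_0\}$ reduces $L$, and
\begin{align}\label{Eq: reduction}
	L|_\cK=1+J,\qquad0\leq J\leq4a_{k_0}\leq\tfrac12.
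\end{align}

\textbf{Step 3}: Transport through the scales.

Let $N$ be a large integer, and put $\tau=N^4/a_N\approx N^42^{\alpha N}$. With $\varphi=\varphi_{k_0}$, consider
\[ u=(1+\tau J)^{-1}\varphi=\sum_{k\geq k_0}u_k\varphi_k. \]
Since $J\geq0$, we have $|u_k|\leq1$. Testing the equation $u+\tau Ju=\varphi$ against $\varphi_{k_0}+\dots+\varphi_k$ gives
\begin{align}\label{Eq: flux}
	\sum_{l=k_0}^ku_l+\tau a_k(u_k-u_{k+1})=1\qquad(k\geq k_0).
\end{align}
For $k<N$ this implies $|u_k-u_{k+1}|\leq N/(\tau a_N)=N^{-3}$, and so $|u_k-u_N|\leq N^{-2}$. For $k=2N$ we have $\tau a_k=N^42^{-\alpha N}\leq\frac14$, so the sum in~\eqref{Eq: flux} has modulus at least $\frac12$. Thus $|u_l|\geq1/(4N)$ for some $l\leq2N$. If $l<N$, then $|u_N|\geq1/(4N)-N^{-2}$. In both cases there is an index $l\geq N$ with $|u_l|\geq1/(8N)$.

By~\eqref{Eq: packets}, $\|\varphi_l\|_{p'}\lesssim2^{-ln(1/p-1/2)}$. Since $u_l=(u\SP\varphi_l)$, we deduce that
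\begin{align}\label{Eq: lower}
	\tau^{-s}\|(1+\tau J)^{-1}\varphi\|_p\gtrsim N^{-1-4s}\,2^{N(n(1/p-1/2)-\alpha s)}\longrightarrow\infty\qquad(N\to\infty).
\end{align}

\textbf{Step 4}: Conclusion.

Choose $\rho\in\Cont^\infty(\R)$ with $\rho(\lambda)=(1+\lambda)^{-1}$ for $\lambda\geq0$ and $\rho(\lambda)=0$ for $\lambda\leq-\frac12$. Choose $\chi\in\Cont_0^\infty((\frac12,2))$ with $\chi=1$ on $[1,\frac32]$, and put $F_N(\lambda)=\chi(\lambda)\rho(\tau(\lambda-1))$. Then $\|F_N\|_{s,\infty}\lesssim\tau^s$, and $F_N(L)\varphi=(1+\tau J)^{-1}\varphi$ by~\eqref{Eq: reduction}. If (i) were false, the closed graph theorem would give $\|F(L)\|_{p\to p}\lesssim\|F\|_{s,\infty}$ for all $F$ supported in $[\frac12,2]$. This contradicts~\eqref{Eq: lower}.

The function $\rho$ and all its derivatives lie in $\L^2(\R)$, so $\int|\hat\rho(\sigma)|(1+|\sigma|)^s\d\sigma<\infty$. By~\eqref{Eq: reduction} and Fourier inversion,
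\[ (1+\tau J)^{-1}\varphi=\frac1{2\pi}\int_\R\hat\rho(\sigma)\,\e^{\ii\sigma\tau(L-1)}\varphi\d\sigma. \]
If the supremum in (ii) were finite, the $\L^p$-norm of this function would be $O(\tau^s)$. Again this contradicts~\eqref{Eq: lower}.
\end{proof}

\begin{corollary}
Let $L$ be the operator of Theorem~\ref{Thm: example}. For every $0<s<n/(2\alpha)$ there is $F$ with $\|F\|_{\cH^{s,\infty}}<\infty$ such that $F(L)$ is not of weak type $(1,1)$. Consequently, Poisson bounds of order $\eps$ imply the multiplier theorem for all $s>n/2$ if and only if $\eps\geq1$.
\end{corollary}

\begin{proof}
Choose $p\in(1,2)$ with $s<\frac n\alpha(\frac1p-\frac12)$, and take $F$ from Theorem~\ref{Thm: example}~(i). As $F(L)$ is bounded on $\L^2$ and unbounded on $\L^p$, the Marcinkiewicz theorem rules out weak type $(1,1)$. For $\alpha<1$ we may take $s>n/2$. The positive statement for $\eps\geq1$ is Theorem~\ref{Thm: singular}.
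\end{proof}

\end{document}
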